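\documentclass[11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,esint}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}_{s,t}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Hu}{\mathcal{H}^1}
\newcommand{\eps}{\varepsilon}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\dive}{\operatorname{div}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Nonexistence for a nonlocal isoperimetric problem]{Nonexistence of large minimizers for a nonlocal isoperimetric problem in the plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, for all $0<s<t\le1$, the difference between the $t$-perimeter and the $s$-perimeter has no minimizer among planar sets of prescribed large area. This answers, in dimension two, a question of Di Castro, Novaga, Ruffini and Valdinoci. The repulsion decays too fast for the usual cutting argument. We show instead that minimizers are connected, that stability controls their classical perimeter, and that connectedness then costs more energy per unit area than splitting into discs. As a consequence, the infimum is realized by finitely many drops of uniformly bounded area, and the sharp interpolation inequality between area, $s$-perimeter and $t$-perimeter has extremal sets.
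\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the large volume behaviour of a nonlocal isoperimetric problem, and an interpolation inequality attached to it. Both are stated in terms of fractional perimeters. For $\alpha\in(0,1)$, the $\alpha$-perimeter of a measurable set $E\subset\R^N$ is
\[
P_\alpha(E):=\int_E\int_{E^c}\frac{dx\,dy}{|x-y|^{N+\alpha}},
\]
see \cite{Vis,CRS}. We write $P_1=P$ for the classical perimeter and $\omega_N$ for the volume of the unit ball.

\smallskip

Di Castro, Novaga, Ruffini and Valdinoci \cite{DNRV} introduced the problem
\begin{equation}\label{problem}
\min_{|E|=m}\F(E),\qquad
\F(E):=\begin{cases}
(1-t)P_t(E)-sP_s(E)&\text{if }0<s<t<1,\\
N\omega_NP(E)-sP_s(E)&\text{if }0<s<t=1.
\end{cases}
\end{equation}
They proved that the ball is the only minimizer when $m$ is small, that it is not a minimizer when $m$ is large, and they left open whether minimizers of large volume exist. Mellet and Wu \cite{MW} studied the case $t=1$ in connection with a model of cell motility. They showed that for large $m$ either minimizing sequences split, or minimizers exist and form fingers of bounded width, and they did not decide between the two alternatives.

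Problem \eqref{problem} belongs to the family of liquid drop models, in which a perimeter competes with a repulsive kernel. For the kernel $|x|^{-\lambda}$, nonexistence for large volumes is known when $\lambda\le2$ and $\lambda<N$, see \cite{KM1,KM2,LO,FKN,FN}. For $\lambda=1$ the sharp threshold was found recently, in \cite{CG} for $N=3$ and in \cite{LW} for $N=2$. At large volumes these results rest on cutting the set in two and separating the pieces. This stops working when $\lambda>2$, since the repulsion across a cut of a long filament is then bounded, and nonexistence is open in that range \cite{MPR}. For several rapidly decaying kernels large minimizers do exist \cite{Peg,MS,NO}. In \eqref{problem} the repulsion decays like $|x|^{-N-s}$, so the problem lies beyond the cutting argument in every dimension $N\ge2$.

Our main result settles the question in the plane, for the whole range of exponents.

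\begin{theorem}\label{thmain}
Let $N=2$ and $0<s<t\le1$. There exists $\bar m=\bar m(s,t)$ such that problem \eqref{problem} has no minimizer for $m>\bar m$.
\end{theorem}

The proof compares energies per unit area, and it has three ingredients.

First, minimizers are connected. For $t=1$ this is in \cite{DNRV}. For $t<1$ nearby components attract each other, and we use an argument in the spirit of Earnshaw's theorem.

Second, a connected set has long range correlations, which are bounded from below in terms of its area and its classical perimeter. Here we adapt to a Yukawa energy the method of parallel curves of Makai, P\'olya, and Payne and Weinberger \cite{Mak,Pol,PW}.

Third, for $t<1$ the energy does not control the classical perimeter, and a set can be made connected at no cost by adding thin filaments. We exclude this for minimizers through a perimeter estimate with explicit constants. It follows the idea, due to Savin and Valdinoci \cite{SV} and to Cinti, Serra and Valdinoci \cite{CSV}, of comparing a set with unions and intersections of its deformed copies. We deform in all directions at once, which gives good constants and needs no regularity theory.

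The three ingredients are combined by means of the covariogram. In the Coulomb case, covariogram bounds for connected sets are also used in \cite{LW}. The last step is a numerical comparison, which involves only the two Bessel values $K_1(1/2)$, $K_1(1)$ and elementary constants.

Theorem \ref{thmain} describes what happens to the infimum in \eqref{problem}. We call a set \emph{connected} if the support of its characteristic function is connected.

\begin{theorem}\label{thsplit}
Let $N=2$ and $0<s<t\le1$. For every $m>0$ there are finitely many bounded connected sets $E_1,\dots,E_\ell$, each of which solves \eqref{problem} for its own area, such that
\[
|E_j|\le\bar m,\qquad \sum_{j=1}^\ell|E_j|=m,\qquad \sum_{j=1}^\ell\F(E_j)=\inf_{|E|=m}\F(E).
\]
\end{theorem}

Decompositions of this kind are standard (see \cite{MW} for $t=1$). The new point is that the area of the pieces is bounded independently of $m$.

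\smallskip

The second problem is the interpolation inequality
\begin{equation}\label{GN}
P_s(E)\le C_{s,t}\,|E|^{1-\frac st}\,P_t(E)^{\frac st}
\end{equation}
of \cite{BLP,DNRV}, where $C_{s,t}$ denotes the best constant. The inequality is unaffected by replacing a set with many distant copies of it, so maximizing sequences need not be compact. Whether equality is attained was asked, for $t=1$, in \cite{MW}.

\begin{theorem}\label{thGN}
Let $N=2$ and $0<s<t\le1$. There is a set of positive and finite area for which \eqref{GN} is an equality, and every such set is bounded and connected. Moreover, for some $e_{s,t}>0$,
\[
\inf_{|E|=m}\F(E)=-e_{s,t}\,m+O(1/m)\qquad\text{as }m\to\infty.
\]
\end{theorem}

We do not know whether the drops in Theorem \ref{thsplit} and the extremals in Theorem \ref{thGN} are discs, and we do not identify the optimal $\bar m$. The case $N\ge3$ remains open. The other problem posed in \cite{DNRV}, on the scale invariant quotient of two perimeters, is not treated here; see \cite{ACMM,FI,LYYYZ} for recent progress on it.

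\smallskip

The plan of the paper is the following. In Section \ref{sec2} we normalize the energy and write it in terms of the covariogram. In Section \ref{sec3} we show that minimizers are bounded and connected. Section \ref{sec4} contains the perimeter estimate (Proposition \ref{properimeter}), and Section \ref{sec5} the inequality for connected sets (Proposition \ref{propolya}). Theorem \ref{thmain} is proved in Section \ref{sec6}, and Theorems \ref{thsplit} and \ref{thGN} in Section \ref{sec7}.

\section{General properties of the energy}\label{sec2}

From now on $N=2$ and the exponents $0<s<t\le1$ are fixed. Unless otherwise stated, $C$ and $c$ are positive constants which depend only on $s,t$ and may change from line to line. All sets are Borel and have finite area. We write $B(x,r)$ for the open disc, $E\triangle F$ for the symmetric difference, and $\fint$ for a mean value. Besides \eqref{GN}, we use the isoperimetric inequality $|E|^{1-t/2}\le CP_t(E)$, see \cite{FFMMM}.

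For $r>0$ we define
\[
g_E(r):=\fint_{S^1}|E\setminus(E+re)|\,de,\qquad h_E(r):=|E|-g_E(r)\ge0,\qquad
n_E(r):=\frac2{r^2}\int_0^rg_E .
\]
Thus $h_E$ is the isotropic covariogram, and $P_\alpha(E)=2\pi\int_0^\infty g_E(r)r^{-1-\alpha}dr$. If $P(E)<\infty$, then (see \cite{Gal})
\begin{equation}\label{lip}
|g_E'|\le\frac{P(E)}\pi\quad\text{a.e.},\qquad n_E(0):=\lim_{r\to0}n_E(r)=\lim_{r\to0}\frac{g_E(r)}r=\frac{P(E)}\pi .
\end{equation}
One may think of $\pi n_E(r)$ as the perimeter of $E$ seen at scale $r$.

\begin{lemma}\label{lemmono}
The function $n_E$ is nonincreasing.
\end{lemma}

\begin{proof}
Integrating $g_E(r)\le g_E(\rho)+g_E(r-\rho)$ over $\rho\in(0,r)$ gives $rg_E(r)\le2\int_0^rg_E$, which is the inequality $n_E'(r)\le0$.
\end{proof}

Let $\M_\alpha:=\frac{\alpha(1-\alpha)}{2\pi}P_\alpha$ for $\alpha\in(0,1)$ and $\M_1:=P/\pi$. We shall work with the energy
\begin{equation}\label{defE}
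\begin{aligned}
\E(E)&:=\frac2{t-s}\left(\frac{\M_t(E)-|E|}t-\frac{\M_s(E)-|E|}s\right)\\
&\phantom{:}=\lambda_1P_t(E)-\lambda_2P_s(E)+\frac2{st}|E|,
\end{aligned}
\end{equation}
where $\lambda_1,\lambda_2>0$, and $\E(E):=+\infty$ if $P_t(E)=\infty$. Since $P_\alpha$ is homogeneous of degree $2-\alpha$, there are $\lambda,\kappa>0$ such that
\begin{equation}\label{equiv}
\F(\lambda E)=\kappa\Big(\E(E)-\frac2{st}|E|\Big)\qquad\text{for all }E.
\end{equation}
Hence \eqref{problem} is equivalent to
\[
\phi(m):=\inf_{|E|=m}\E(E),
\]
and by a \emph{minimizer} we mean a set $E$ with $|E|>0$ and $\E(E)=\phi(|E|)$. By \eqref{GN} and Young's inequality,
\begin{equation}\label{young}
\lambda_2P_s(E)\le\frac{\lambda_1}2P_t(E)+C|E| .
\end{equation}
The interaction kernel of $\E$ is
\[
J(r):=\frac{(1-t)r^{-2-t}-(1-s)r^{-2-s}}{\pi(t-s)} .
\]
It is positive on $(0,r_0)$ and negative on $(r_0,\infty)$, where
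\begin{equation}\label{radii}
r_0:=\Big(\frac{1-t}{1-s}\Big)^{\frac1{t-s}}<1.\qquad\text{We also set}\quad
\xi:=\min\Big\{\frac1{10},\frac{1-t}5\Big\},\quad r_1:=\xi r_0 .
\end{equation}
Note that $r_0=r_1=0$ when $t=1$. If $E_1$ and $E_2$ are at positive distance, then
\begin{equation}\label{sum}
\E(E_1\cup E_2)=\E(E_1)+\E(E_2)-2\int_{E_1}\int_{E_2}J(|x-y|)\,dx\,dy .
\end{equation}

The normalization \eqref{defE} makes the energy a sum of two nonnegative terms, one for the scales below $1$ and one for the scales above $1$.

\begin{lemma}\label{lemrep}
If $P_t(E)<\infty$, then
\begin{equation}\label{rep}
\E(E)=\int_0^1A(r)\,|n_E'(r)|\,dr+\int_1^\infty Q(r)\,h_E(r)\,dr,
\end{equation}
where
\[
A(r):=\frac{(1+t)r^{1-t}-(1+s)r^{1-s}}{t-s},\qquad Q(r):=2\,\frac{(1-s)r^{-1-s}-(1-t)r^{-1-t}}{t-s}.
\]
Moreover $A\ge0$ on $(0,1]$, and $Q(r)\ge2r^{-1-s}$ for $r\ge1$.
\end{lemma}

\begin{proof}
Let $\alpha\in\{s,t\}$ with $\alpha<1$. We have $g_E=\frac12(r^2n_E)'$, and $r^{1-\alpha}n_E(r)\le2\int_0^rg_E(\rho)\rho^{-1-\alpha}d\rho\to0$ as $r\to0$. Two integrations by parts give
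\[
(1-\alpha)\int_0^1g_E\,r^{-1-\alpha}dr=n_E(1)+\frac{1+\alpha}2\int_0^1r^{1-\alpha}|n_E'|\,dr .
\]
Writing $g_E=|E|-h_E$ on $(1,\infty)$, we get
\[
\frac{\M_\alpha(E)-|E|}\alpha=n_E(1)-|E|+\frac{1+\alpha}2\int_0^1r^{1-\alpha}|n_E'|\,dr-(1-\alpha)\int_1^\infty r^{-1-\alpha}h_E\,dr .
\]
By \eqref{lip} this holds for $\alpha=t=1$ as well. Subtracting the two identities gives \eqref{rep}. The bounds on $A$ and $Q$ are immediate.
\end{proof}

We now compute the energy of a union of distant discs. Put
\begin{equation}\label{defD}
D:=0.075+0.022\,t+0.034\,s .
\end{equation}

\begin{lemma}\label{lemdisc}
For all $m>0$ we have $\phi(m)\le Dm+C$.
\end{lemma}

\begin{proof}
Let $B$ be a disc of radius $2/\pi$, and let $\ell(y)$ be the length of its horizontal chord at height $y$. Then $g_B(r)=\int\min\{r,\ell(y)\}dy$, so that $\M_\alpha(B)=\int\ell(y)^{1-\alpha}dy=f(\alpha)|B|$, where
\[
f(\alpha):=\frac4\pi\int_0^{\pi/2}\Big(\frac4\pi\cos\vartheta\Big)^{-\alpha}\cos^2\vartheta\,d\vartheta
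=\Big(\frac\pi4\Big)^\alpha\frac{2\,\Gamma(\frac{3-\alpha}2)}{\sqrt\pi\,\Gamma(2-\frac\alpha2)} .
\]
We have $f(0)=f(1)=1$. The quotient $\E(B)/|B|$ is twice the second divided difference of $f$ at $0,s,t$, that is,
\[
\frac{\E(B)}{|B|}=2\iint_{\{u,v\ge0,\ u+v\le1\}}f''(us+vt)\,du\,dv .
\]
As $f''$ is convex, the right-hand side is a convex function of $(s,t)$ on the triangle $0\le s\le t\le1$. Its values at the vertices $(0,0)$, $(0,1)$ and $(1,1)$ are
\begin{gather*}
f''(0)=\frac{\pi^2}{12}-\frac34+\Big(\frac12-\log\frac\pi2\Big)^2<0.075,\\
-2f'(0)=1-2\log\frac\pi2<0.097,\qquad 2f'(1)=2+2\log\frac\pi8<0.131 .
\end{gather*}
Hence $\E(B)\le D|B|$. We conclude by taking $\lfloor m/|B|\rfloor$ copies of $B$ and one smaller disc, and sending their mutual distances to infinity in \eqref{sum}.
\end{proof}

The last lemma of this section compares the weight $A$ with $D$.

\begin{lemma}\label{lemA}
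On $(r_1,1]$ we have $A\ge2.1\,D$. If $s\ge1/2$, then $A\ge4D$ on $(r_1,1]$.
\end{lemma}

\begin{proof}
We have $A(1)=1>4D$. If $t=1$, the function $A$ is decreasing and we are done. If $t<1$, it is first increasing and then decreasing, so it is enough to estimate
\[
A(r_1)=\frac{r_0^{1-t}}{1-s}\left(2\xi^{1-t}+(1+s)(1-t)\,\xi\,\frac{\xi^{-t}-\xi^{-s}}{t-s}\right).
\]
With $y=\frac{1-t}{1-s}$ we have $r_0^{1-t}=y^{y/(1-y)}\ge1/e$. Also, $\frac{\xi^{-t}-\xi^{-s}}{t-s}\ge\log\frac1\xi$. If $t\le1/2$, then $\xi=1/10$ and
\[
(1-s)A(r_1)\ge\frac{2\cdot10^t+(1-t)\log10}{10e}\ge\frac{2+(1+t)\log10}{10e}\ge0.158+0.084\,t .
\]
If $t\ge1/2$, then $\xi^{1-t}\ge10^{-1/2}$, because $(y/5)^y$ decreases on $(0,1/2]$. Hence $(1-s)A(r_1)\ge2/(e\sqrt{10})>0.232$. On the other hand, $(1-s)D\le0.075+0.022\,t$ in all cases, and $(1-s)D\le0.057$ if $s\ge1/2$. Both claims follow.
\end{proof}

\section{Preliminary estimates on minimizers}\label{sec3}

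Let $\spt E$ be the closed set of those $x$ such that $|E\cap B(x,r)|>0$ for all $r>0$. We start with a density estimate. It is of a standard kind (compare \cite{CRS,DNRV,MW}), and we give the proof for arbitrary area.

\begin{lemma}\label{lemdens}
Let $E$ be a minimizer. There are $c_0,\rho_0>0$, depending on $E$, such that $|E\cap B(x,\rho)|\ge c_0\rho^2$ for all $x\in\spt E$ and $\rho\le\rho_0$. In particular, $\spt E$ is compact.
\end{lemma}

\begin{proof}
In this proof the constants may depend on $E$. Let $G=E\cap B(x,\rho)$, $F=E\setminus B(x,\rho)$ and $v(\rho)=|G|$, with $\rho$ small. We have $P_t(F)\le P_t(E)+P_t(B(x,\rho))\le C$. Comparing $E$ with the dilate of $F$ of area $|E|$, we thus find $\E(E)\le\E(F)+Cv$. Since $P_s(E)\le P_s(F)+P_s(G)$, it follows from \eqref{young} that
\[
P_t(E)-P_t(F)\le\tfrac12P_t(G)+Cv .
\]
The left-hand side equals $P_t(G)-2I$. Here $I=v'(\rho)$ for a.e.\ $\rho$ if $t=1$, while for $t<1$
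\[
I=\int_G\int_F\frac{dy\,dy'}{|y-y'|^{2+t}}\le C\int_0^\rho v'(r)(\rho-r)^{-t}dr .
\]
By the isoperimetric inequality, $v(\rho)^{1-t/2}\le CI$ for $\rho\le\rho_0$. Integrating in $\rho$, we get
\[
\int_0^Rv(\rho)^{1-t/2}d\rho\le CR^{1-t}v(R)\qquad\text{for all }R\le\rho_0 .
\]
Therefore the numbers $y_j=R^{-2}v\big((1+2^{-j})R/2\big)$ satisfy $y_{j+1}^{1-t/2}\le C2^jy_j$. If $y_0$ were below a suitable constant $c_0$, we would have $y_j\to0$, that is $v(R/2)=0$, against $x\in\spt E$. Finally, $\spt E$ is bounded since $|E|<\infty$.
\end{proof}

\begin{proposition}\label{proconn}
If $E$ is a minimizer, then $\spt E$ is connected.
\end{proposition}

\begin{proof}
Otherwise $E$ is, up to a null set, the union of two bounded sets $E_1,E_2$ of positive area and at positive distance. Let
\[
I(w):=\int_{E_1}\int_{E_2}J(|x-y-w|)\,dx\,dy .
\]
By \eqref{sum} and minimality, $I(w)\le I(0)$ both for small and for large $|w|$. As $I(w)\to0$ at infinity, we obtain
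\[
I(0)\ge0\qquad\text{and}\qquad\Delta I(0)\le0 .
\]
If $t=1$, the first inequality is impossible because $J<0$. If $t<1$, we use that $\Delta|x|^{-p}=p^2|x|^{-p-2}$ and that $J(r)$ has the sign of $r_0-r$. This gives
\[
\Delta J(|x|)>(2+s)^2|x|^{-2}J(|x|)\ge(2+s)^2r_0^{-2}J(|x|).
\]
Hence $\Delta I(0)>(2+s)^2r_0^{-2}I(0)\ge0$, a contradiction.
\end{proof}

\begin{remark}\rm
The two proofs above work in any dimension, with the obvious changes of exponents.
\end{remark}

\section{Perimeter estimates for large minimizers}\label{sec4}

In this section $t<1$, and $E$ is a minimizer of area $m\ge m_0$, where $m_0=m_0(s,t)\ge1$ is large and will be increased finitely many times. Our goal is to prove that $E$ has finite perimeter and that almost all of it is visible at the scale $r_1$.

We write
\[
P_J(F):=\int_F\int_{F^c}J(|x-y|)\,dx\,dy=\E(F)-\frac2{st}|F|,\qquad\bar J(r):=r^{-2-t}+r^{-2-s}.
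\]
By \eqref{young} and Lemma \ref{lemdisc}, $P_t(E)+P_s(E)\le Cm$. Let $X$ be a Lipschitz vector field and $\Phi_\tau=\mathrm{id}+\tau X$, with $|\tau|\operatorname{Lip}X\le1/2$. Then $P_J(\Phi_\tau(F))=\int_F\int_{F^c}J_\tau$, where
\[
J_\tau(x,y):=\det\nabla\Phi_\tau(x)\,\det\nabla\Phi_\tau(y)\,J(|\Phi_\tau(x)-\Phi_\tau(y)|).
\]
The kernel $J_\tau$ does not depend on $\tau$ if $x,y\notin\spt X$, and
\begin{equation}\label{taylor}
|\partial_\tau^iJ_\tau(x,y)|\le C(\operatorname{Lip}X)\,\bar J(|x-y|)\qquad\text{for }i=1,2,3 .
\end{equation}

The first lemma removes the volume constraint, up to a small quadratic error.

\begin{lemma}\label{lempen}
For every $z\in\R^2$ there is a number $\mu$, with $|\mu|\le C$, such that
\begin{equation}\label{pen}
\mathcal D(F):=P_J(F)-P_J(E)-\mu\,(|F|-m)\ge-\frac Cm\,|F\triangle E|^2
\end{equation}
whenever $F\triangle E\subset B(z,1)$ and $P_t(F)<\infty$.
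\end{lemma}

\begin{proof}
Let $z=0$, and fix a smooth field $X$ with $X=0$ in $B(0,2)$ and $X(x)=x$ outside $B(0,3)$. Set $\delta=|F|-m$ and $d=\int_E\dive X=2m+O(1)$. Then
\[
|\Phi_\tau(F)|=m+\delta+\tau d+\tau^2\int_E\det\nabla X ,
\]
so $|\Phi_\tau(F)|=m$ for some $\tau=-\delta/d+O(\delta^2/m^2)$. By \eqref{taylor},
\[
P_J(\Phi_\tau(E))-P_J(E)=\tau p+O(\tau^2m),\qquad\text{with }|p|\le Cm .
\]
If we replace $E$ by $F$ on the left-hand side, only pairs with one point in $F\triangle E$ and the other outside $B(0,2)$ are affected. The change is therefore $O(|\tau|\,|F\triangle E|)$. Thus
\[
P_J(E)\le P_J(\Phi_\tau(F))\le P_J(F)-\frac pd\,\delta+\frac Cm\,|F\triangle E|^2 ,
\]
and we take $\mu=p/d$.
\end{proof}

Next we prove a rough local bound, by the method of \cite{SV,CSV}.

\begin{lemma}\label{lemBV}
We have $P(E,B(z,1))\le C$ for all $z\in\R^2$. In particular, $P(E)<\infty$.
\end{lemma}

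\begin{proof}
Let $Z$ be the set of pairs $(x,y)\in E\times E^c$ with at least one point in $B(z,1)$. Taking $F=E\setminus B(z,1)$ in \eqref{pen} we find $\iint_ZJ\le C$. Since $\bar J\le CJ+C'\min\{1,r^{-2-s}\}$ for suitable constants, this gives
\begin{equation}\label{localt}
\iint_Z\bar J(|x-y|)\,dx\,dy\le C .
\end{equation}
Take a smooth cutoff $\zeta$, supported in $B(z,r_0/4)$ and equal to $1$ in $B(z,r_0/8)$. For $e\in S^1$ and small $\eps>0$, let $E_\pm=(\mathrm{id}\pm\eps\zeta e)(E)$. Then $|E_\pm|-m=\pm\eps\int_Ee\cdot\nabla\zeta$. By \eqref{taylor} and \eqref{localt},
\[
\mathcal D(E_+)+\mathcal D(E_-)\le C\eps^2 .
\]
Let $d_\pm=|E_\pm\triangle E|$. From \eqref{pen} we get
\[
-\frac Cm\,d_\pm^2\le\mathcal D(E\cup E_\pm)+\mathcal D(E\cap E_\pm)=\mathcal D(E_\pm)-2\int_{E_\pm\setminus E}\int_{E\setminus E_\pm}J .
\]
In the last integral $J\ge J(r_0/2)>0$, and
\[
4\,|E_\pm\setminus E|\,|E\setminus E_\pm|=d_\pm^2-(|E_\pm|-m)^2\ge d_\pm^2-C\eps^2 .
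\]
Adding the inequalities for the two signs, we obtain $d_\pm\le C\eps$ if $m_0$ is large. In $B(z,r_0/16)$ the set $E_+$ coincides with $E+\eps e$, so that $P(E,B(z,r_0/16))\le C$. A covering argument and Lemma \ref{lemdens} complete the proof.
\end{proof}

We now derive a stability inequality with explicit constants. Let $\nu$ be the outer normal on the reduced boundary $\partial^*E$, and define
\[
\psi(x):=\sqrt{\frac{12}{\pi r_0^2}}\Big(1-\frac{4|x|^2}{r_0^2}\Big)_+,\qquad
\gamma(|x|):=\psi*\psi(x),\qquad M:=(1-\gamma)J .
\]
Then $\gamma$ is of class $C^2$, $\gamma\ge0$, $\gamma(0)=1$, and $\gamma=0$ on $[r_0,\infty)$. In double integrals we write $r=|x-y|$.

\begin{proposition}\label{prostab}
Let $W\ge0$ be a continuous function on $[0,\infty)$ such that $W(|x|)$ is positive definite on $\R^2$ and $W\le J$ on $(0,r_0)$. Then
\begin{equation}\label{stab}
\iint_{\partial^*E\times\partial^*E}W\gamma\,\big(1-\nu(x)\cdot\nu(y)\big)\,d\Hu d\Hu
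\le2P(E)\Big(\int_0^\infty r|M'(r)|\,dr+\frac Cm\Big).
\end{equation}
\end{proposition}

\begin{proof}
Fix $z\in\R^2$ and write $\psi_z=\psi(\cdot-z)$ and $p_z=P(E,B(z,1))$. For $e\in S^1$ and small $\eps>0$, let
\[
\Phi_e=\mathrm{id}+\eps\psi_ze,\qquad E_e=\Phi_e(E),\qquad\chi_e=\chi_{E_e},\qquad f=\fint_{S^1}\chi_e\,de .
\]
Outside $B(z,r_0/2)$ we have $\chi_e=f=\chi_E$. The competitors will be the level sets of $f$.

\smallskip
\emph{Step 1: use of minimality.} Let $u$ be smooth. The point $\Phi_e^{-1}(x)$ depends on $e$ in a $C\eps$-Lipschitz way. Bounding the oscillation in $e$ by the total variation on $S^1$, we get
\[
\int\sup_e|u\circ\Phi_e^{-1}-u|\,dx\le C\eps\int_{B(z,r_0/2)}|\nabla u|\,dx .
\]
Applying this to mollifications of $\chi_E$ yields
\begin{equation}\label{maximal}
\int\operatorname*{ess\,sup}_e|\chi_e-\chi_E|\,dx\le C\eps p_z .
\end{equation}
The integrand takes only the values $0$ and $1$. Hence the sets $F_\theta=\{f>\theta\}$ satisfy $|F_\theta\triangle E|\le C\eps p_z$ for all $\theta\in(0,1)$. Also, $\int_0^1|F_\theta|\,d\theta=\fint|E_e|\,de=m$. Integrating \eqref{pen} in $\theta$ and using Lemma \ref{lemBV}, we find
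\[
\int_0^1P_J(F_\theta)\,d\theta\ge P_J(E)-\frac Cm\,\eps^2p_z .
\]
By the layer cake formula,
\begin{gather*}
\fint P_J(E_e)\,de-\int_0^1P_J(F_\theta)\,d\theta=\iint J\,H,\\
H(x,y):=\min\{f(x),f(y)\}-\fint\chi_e(x)\chi_e(y)\,de .
\end{gather*}
The function $H$ is nonnegative, and it vanishes unless both $x$ and $y$ lie in $B(z,r_0/2)$. In that case $J\ge W$. Therefore
\begin{equation}\label{step1}
\iint W H\le\fint P_J(E_e)\,de-P_J(E)+\frac Cm\,\eps^2p_z .
\end{equation}

\smallskip
\emph{Step 2: the left-hand side.} For $a,b\in[0,1]$ we have the expansion
\[
\min\{a,b\}-ab=\frac2{\pi^2}\sum_{j\ge1}\frac{\sin(j\pi a)\sin(j\pi b)}{j^2}.
\]
We insert $a=f(x)$, $b=f(y)$ and integrate against $W$. Since $W$ is positive definite, all terms of the series are then nonnegative, and we keep the first one. Let $V=\fint\chi_e\,e\,de$. Among the subsets of $S^1$ of given length, arcs maximize the modulus of the first moment, so $\pi|V|\le\sin(\pi f)$. It follows that
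\[
\iint WH\ge2\iint W\,|V(x)|\,|V(y)|-\fint\iint W\,(\chi_e-f)(x)\,(\chi_e-f)(y)\,dx\,dy\,de .
\]
Let $\omega_z$ be the measure $\psi_z\Hu$ restricted to $\partial^*E$. By \eqref{maximal} the functions $(\chi_e-\chi_E)/\eps$ are bounded in $L^1$, uniformly in $e$ and $\eps$. By the divergence theorem they converge weakly, as $\eps\to0$, to $(e\cdot\nu)\,\omega_z$. Consequently $(f-\chi_E)/\eps\rightharpoonup0$ and $V/\eps\rightharpoonup\frac12\nu\,\omega_z$. Any weak limit of $|V|/\eps$ is then at least $\frac12\omega_z$. Since $W$ is continuous and nonnegative,
\begin{equation}\label{step2}
\liminf_{\eps\to0}\frac1{\eps^2}\iint WH\ge\frac12\iint W\,\big(1-\nu(x)\cdot\nu(y)\big)\,d\omega_z(x)\,d\omega_z(y).
\end{equation}

\smallskip
\emph{Step 3: the right-hand side.} We have $\det\nabla\Phi_e=1+\eps e\cdot\nabla\psi_z$. We expand $P_J(E_e)$ in $\eps$ by \eqref{taylor}. The linear term is odd in $e$, so
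\begin{equation}\label{step3}
\lim_{\eps\to0}\frac1{\eps^2}\Big(\fint P_J(E_e)\,de-P_J(E)\Big)=\int_E\int_{E^c}S_z(x,y)\,dx\,dy .
\end{equation}
Here, with $\delta=\psi_z(x)-\psi_z(y)$ and $J$ regarded as a function of $x-y$,
\[
S_z=\tfrac12J\,\nabla\psi_z(x)\cdot\nabla\psi_z(y)+\tfrac12\,\delta\,\big(\nabla\psi_z(x)+\nabla\psi_z(y)\big)\cdot\nabla J+\tfrac14\,\delta^2\Delta J .
\]
We have $\int|S_z|\,dz\le C\bar J$ and
\[
\int S_z\,dz=-\tfrac12J\Delta\gamma-\nabla\gamma\cdot\nabla J+\tfrac12(1-\gamma)\Delta J=\tfrac12\Delta M .
\]
Hence the integral in $z$ of the right-hand side of \eqref{step3} is
\[
\pi\int_0^\infty(rM')'g_E\,dr=-\pi\int_0^\infty rM'g_E'\,dr\le P(E)\int_0^\infty r|M'|\,dr .
\]
We used \eqref{lip}, and the boundary terms vanish since $|M'|\le Cr^{-1-t}$ near $0$ and $|M'|\le Cr^{-3-s}$ at infinity. To conclude, we combine \eqref{step1}, \eqref{step2} and \eqref{step3}, and integrate in $z$, noting that $\int p_z\,dz=\pi P(E)$.
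\end{proof}

The left-hand side of \eqref{stab} controls the perimeter hidden at small scales. This follows from an integral geometric identity, of the type considered in \cite{Pohl}.

\begin{lemma}\label{lemchord}
For every $\rho>0$,
\[
4\pi\big(n_E(0)-n_E(\rho)\big)\le\iint_{\partial^*E\times\partial^*E}\frac1r\Big(1-\frac r\rho\Big)_+^2\big(1-\nu(x)\cdot\nu(y)\big)\,d\Hu d\Hu .
\]
\end{lemma}

\begin{proof}
Let $w=y-x$, $a=-\nu(x)\cdot w/r$ and $b=\nu(y)\cdot w/r$. Then
\[
4ab\le(a+b)^2\le|\nu(x)-\nu(y)|^2=2\big(1-\nu(x)\cdot\nu(y)\big).
\]
For $u\in C_c^\infty(0,\infty)$ we have $\sum_{i,j}\partial_i\partial_j\big(u(r)w_iw_j/r^3\big)=u''(r)/r$. Applying the divergence theorem in $x$ and in $y$, we get
\[
\iint\frac{u(r)}r\,ab\,d\Hu d\Hu=\int_E\int_E\frac{u''(r)}r=2\pi\int_0^\infty u''h_E\,dr=2\pi\int_0^\infty u'g_E'\,dr .
\]
By approximation, the first and the last term agree for every Lipschitz function $u$ with compact support in $(0,\infty)$. We choose $u=\min\{1,(r/\delta-1)_+\}\,u_0$, where $u_0=(1-r/\rho)_+^2$. Then $0\le u\le u_0$, and by \eqref{lip}
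\[
\lim_{\delta\to0}\int_0^\infty u'g_E'\,dr=n_E(0)+\int_0^\rho u_0'g_E'\,dr=n_E(0)-n_E(\rho).
\]
The lemma follows.
\end{proof}

We can now prove the main result of the section.

\begin{proposition}\label{properimeter}
If $E$ is a minimizer of area $m\ge m_0$, then $P(E)<\infty$ and
\[
n_E(0)-n_E(r_1)\le\frac{n_E(0)}{30}.
\]
\end{proposition}

\begin{proof}
Let $\beta$ be the infimum of $rJ(r)(1-r/r_1)^{-2}$ on $(0,r_1)$. For $\delta>0$ the function
\[
W(r)=\beta\,(1-r/r_1)_+^2\,(r^2+\delta^2)^{-1/2}
\]
is admissible in Proposition \ref{prostab}. Indeed, $(1-|x|)_+^2$ is positive definite on $\R^2$ by Askey's theorem \cite[Theorem 6.20]{Wen}, and the last factor is a mixture of Gaussians. Letting $\delta\to0$ and using Lemma \ref{lemchord}, we obtain
\begin{equation}\label{eta}
\frac{n_E(0)-n_E(r_1)}{n_E(0)}\le\frac{\int_0^\infty r|M'|\,dr+C/m}{2\beta\,\min_{[0,r_1]}\gamma}.
\end{equation}
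It remains to show that the right-hand side, without the term $C/m$, is less than $1/30$. This quotient does not change if we rescale lengths or multiply $J$ by a constant. We may thus assume that
\[
r_0=1,\qquad r_1=\xi,\qquad J(r)=\fint_s^tr^{-2-\sigma}\log\frac1r\,d\sigma .
\]

Differentiating $\gamma(r)=\int\psi(x+\frac r2e_1)\psi(x-\frac r2e_1)\,dx$, we find
\[
-\frac{\gamma'(r)}r=\frac{48}\pi\int_{\{1-r^2-4|x|^2\ge4r|x_1|\}}\big(1-r^2-4|x|^2+8x_1^2\big)\,dx .
\]
This function is nonincreasing and equals $12$ at $r=0$. Hence $(1-\gamma)/r^2$ is nonincreasing and at most $6$. In particular $\gamma\ge0.94$ on $[0,\xi]$. Moreover, on $(0,1)$ the function $M=r^2J\cdot(1-\gamma)/r^2$ decreases to $M(1)=0$, so that
\[
\int_0^1r|M'|\,dr=\int_0^1M\,dr\le6\int_0^1r^2J\,dr=6\fint_s^t\frac{d\sigma}{(1-\sigma)^2}.
\]
On $(1,\infty)$ we have $M=J$. For $u=r^{-2-\sigma}\log r$, the substitution $r=e^y$ gives
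\[
\int_1^\infty r|u'|\,dr=\int_1^\infty u\,dr+2\int_1^\infty r(u')_+\,dr\le1+2\int_0^{1/2}(1-2y)\,dy=\frac32 .
\]
Altogether,
\begin{equation}\label{num}
\int_0^\infty r|M'|\,dr\le7.5\fint_s^t\frac{d\sigma}{(1-\sigma)^2}.
\end{equation}

For $r<\xi$ we have $r^{1+\sigma}(1-r/\xi)^2\le\frac4{27}\xi^{1+\sigma}$ and $\log\frac1r\ge\log10$. Therefore
\begin{equation}\label{den}
\beta\ge\frac{27}4\log10\,\fint_s^t\xi^{-1-\sigma}d\sigma .
\end{equation}
Finally, we claim that $\xi^{-1-\sigma}(1-\sigma)^2\ge25/\sqrt{10}>7.9$ for $0\le\sigma\le t$. For $\sigma\le1/2$ we use $\xi\le1/10$ and the log-concavity of $10^{1+\sigma}(1-\sigma)^2$. For $\sigma\ge1/2$ we use $\xi\le y/5$, where $y=1-\sigma$, which gives the lower bound $25(y/5)^y\ge25/\sqrt{10}$. By \eqref{num} and \eqref{den}, the quotient in question is at most
\[
\frac{7.5}{13.5\cdot\log10\cdot0.94\cdot7.9}<0.0325<\frac1{30}.\qedhere
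\]
\end{proof}

\section{An inequality for connected sets}\label{sec5}

In this section $t\le1$ again. Let $K_0,K_1$ be the modified Bessel functions of the second kind. For $k>0$ we consider the Yukawa energy
\[
Y_k(E):=\frac{k^2}{2\pi}\int_E\int_EK_0(k|x-y|)\,dx\,dy=\int_0^\infty q_k\,h_E\,dr,\qquad q_k(r):=k^2rK_0(kr).
\]
Its kernel is the fundamental solution of $1-k^{-2}\Delta$, and therefore
\begin{equation}\label{dirichlet}
|E|-Y_k(E)=\min_{\varphi\in H^1(\R^2)}\int k^{-2}|\nabla\varphi|^2+(\varphi-\chi_E)^2\,dx .
\end{equation}
We first give the analogue of Lemma \ref{lemrep}.

\begin{lemma}\label{lemY}
Let $a_k(r):=\frac12r^2q_k(r)+\int_r^1\rho\,q_k(\rho)\,d\rho$. If $P(E)<\infty$, then
\begin{equation}\label{repY}
Y_k(E)=\big(1-kK_1(k)\big)|E|-a_k(0)\,n_E(0)+\int_0^1a_k\,|n_E'|\,dr+\int_1^\infty q_k\,h_E\,dr .
\end{equation}
Moreover $a_k\le0.269\,k$ on $[0,1]$. If $k=1$, or if $k=1/2$ and $s\le1/2$, then $q_k\le0.51\,Q$ on $[1,\infty)$.
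\end{lemma}

\begin{proof}
We have $\int_0^1q_k=1-kK_1(k)$ and $a_k'=\frac12r^2q_k'$. From $g_E=\frac12(r^2n_E)'$ we get
\[
\int_0^1q_kg_E=a_k(1)n_E(1)-\int_0^1a_k'n_E=a_k(0)n_E(0)-\int_0^1a_k|n_E'| ,
\]
which proves \eqref{repY}. Since $\cosh y\ge1+y^2/2$,
\[
K_0(x)=\int_0^\infty e^{-x\cosh y}dy\le\sqrt{\frac\pi{2x}}\,e^{-x}.
\]
Hence $a_k\le\frac12\sup q_k\le\frac k2\sqrt{\pi/(4e)}<0.269\,k$. For $r\ge1$, Lemma \ref{lemrep} gives $q_k/Q\le\frac12k^2r^{2+s}K_0(kr)$. If $k=1$ this is at most $\sqrt{\pi/8}\,r^{5/2}e^{-r}<0.51$. If $k=1/2$ and $s\le1/2$, it is at most $\frac{\sqrt\pi}8r^2e^{-r/2}<0.48$.
\end{proof}

We shall use the classical estimate for parallel curves \cite{Nagy,Har}. Let $\Gamma$ be a smooth Jordan curve of length $L$. Then, for a.e.\ $\rho>0$, the points at distance $\rho$ from $\Gamma$ form a set of length
\begin{equation}\label{parallel}
\text{at most }L+2\pi\rho\ \text{ outside }\Gamma,\qquad\text{at most }(L-2\pi\rho)_+\ \text{ inside }\Gamma .
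\end{equation}

\begin{proposition}\label{propolya}
Let $\Omega$ be a bounded connected open set with smooth boundary. For all $k>0$ and $z\in(0,2]$,
\begin{equation}\label{polya}
Y_k(\Omega)\ge(1-e^{-z})|\Omega|-\frac{1-(1+z)e^{-z}}{2k}\,P(\Omega)-\frac1{k^2}.
\end{equation}
\end{proposition}

No assumption is made on the number of holes of $\Omega$. Long strips of width $z/k$ show that \eqref{polya} is sharp to leading order.

\begin{proof}
By scaling we take $k=1$. Let $\delta=z/2$ and $\theta=e^{-\delta}\sinh\delta$. Let $\Omega'$ be obtained from $\Omega$ by filling the holes of perimeter at most $\pi$, and let $d$ be the distance from $\partial\Omega'$. In \eqref{dirichlet} we use the Lipschitz function
\[
\varphi=1-e^{-\delta}\cosh(\delta-d)_+\quad\text{in }\Omega',\qquad\varphi=\theta e^{-d}\quad\text{outside }\Omega' .
\]
Set $w_i(\rho)=2e^{-2\delta}\sinh^2(\delta-\rho)_+$ and $w_o(\rho)=2\theta^2e^{-2\rho}$. Then $|\nabla\varphi|^2+(\varphi-\chi_{\Omega'})^2$ equals $e^{-2\delta}+w_i(d)$ in $\Omega'$, and $w_o(d)$ outside. On the filled holes,
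\[
(\varphi-\chi_\Omega)^2-(\varphi-\chi_{\Omega'})^2=2\varphi-1\le1-2e^{-\delta}.
\]
Hence
\begin{equation}\label{test}
|\Omega|-Y_1(\Omega)\le e^{-2\delta}|\Omega|+(1-e^{-\delta})^2|\Omega'\setminus\Omega|+\int_{\Omega'}w_i(d)+\int_{\R^2\setminus\Omega'}w_o(d).
\end{equation}
Let
\[
b:=\int_0^\infty(w_i+w_o)\,d\rho=\tfrac12\big(1-(1+z)e^{-z}\big).
\]
We estimate the contribution of each component of $\partial\Omega$, of length $L$, to the last three terms of \eqref{test}. We use the coarea formula and \eqref{parallel}.

The outer boundary contributes at most $bL+2\pi\int_0^\infty\rho\,w_o\,d\rho=bL+\pi\theta^2\le bL+1$.

A filled hole has area at most $L^2/4\pi\le L/4$. Since $(1-e^{-\delta})^2/4\le\theta^2\le b$, it contributes at most $bL$.

Any other hole has $R:=L/2\pi>1/2$, and it contributes at most
\[
bL+2\pi\int_0^\infty\big(\rho\,w_i-\min\{\rho,R\}\,w_o\big)d\rho=bL+\pi e^{-2\delta}\big(e^{-2R}\sinh^2\delta-\delta^2\big).
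\]
This does not exceed $bL$, because $\sinh\delta\le\sqrt e\,\delta$ for $\delta\le1$.

Summing up, $|\Omega|-Y_1(\Omega)\le e^{-z}|\Omega|+bP(\Omega)+1$, which is \eqref{polya}.
\end{proof}

\begin{corollary}\label{corpolya}
Inequality \eqref{polya} holds for every minimizer $E$ of finite perimeter.
\end{corollary}

\begin{proof}
Let $u_j$ be standard mollifications of $\chi_E$, at scales tending to zero. By Lemma \ref{lemdens} there is $c_1\in(0,1)$ such that $u_j\ge c_1$ on $\spt E$ for large $j$. For each $\theta\in(0,1)$ the sets $\{u_j>\theta\}$ converge to $E$ in $L^1$, and $\int_0^1P(\{u_j>\theta\})\,d\theta\le P(E)$. By lower semicontinuity and Fatou's lemma, $\liminf_jP(\{u_j>\theta\})=P(E)$ for a.e.\ $\theta$. We choose such a $\theta<c_1$ which is also a regular value of every $u_j$. By Proposition \ref{proconn}, $\spt E$ lies in a single component $\Omega_j$ of $\{u_j>\theta\}$. Then $\Omega_j\to E$ in $L^1$ and $\liminf_jP(\Omega_j)\le P(E)$. Since $Y_k$ is continuous in $L^1$, we can pass to the limit in \eqref{polya}.
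\end{proof}

\section{Nonexistence of minimizers for large volumes}\label{sec6}

We are ready to put the previous estimates together.

\begin{proof}[Proof of Theorem \ref{thmain}]
By \eqref{equiv}, it suffices to bound the area $m$ of a minimizer $E$ of $\E$. We may assume $m\ge m_0$. Then $P(E)<\infty$ and
\begin{equation}\label{hidden}
\int_0^{r_1}|n_E'|\,dr\le\frac{n_E(0)}{30}.
\end{equation}
For $t<1$ this is Proposition \ref{properimeter}, and for $t=1$ it is trivial since $r_1=0$. We choose
\[
(k,z)=(1/2,\ 0.27)\quad\text{if }s\le1/2,\qquad(k,z)=(1,\ 0.635)\quad\text{if }s>1/2 .
\]
Comparing Corollary \ref{corpolya} with \eqref{repY}, and recalling that $P(E)=\pi n_E(0)$, we get
\begin{multline*}
\big(kK_1(k)-e^{-z}\big)m+\Big(a_k(0)-\frac\pi{2k}\big(1-(1+z)e^{-z}\big)\Big)n_E(0)\\
\le\int_0^1a_k|n_E'|\,dr+\int_1^\infty q_kh_E\,dr+4 .
\end{multline*}
By \eqref{hidden} and Lemma \ref{lemY}, the integral over $(0,r_1)$ is at most $0.009\,k\,n_E(0)$. By Lemmas \ref{lemrep} and \ref{lemY}, the integrals over $(r_1,1)$ and $(1,\infty)$ add up to at most $\Lambda\,\E(E)$, where
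\[
\Lambda:=\max\Big\{\frac{0.269\,k}{\inf_{(r_1,1]}A},\ 0.51\Big\}.
\]
We set
\[
\Theta:=kK_1(k)-e^{-z},\qquad T:=\frac\pi{2k}\big(1-(1+z)e^{-z}\big)+0.009\,k .
\]
Using Lemma \ref{lemdisc}, we arrive at
\begin{equation}\label{final}
\Theta m+\big(a_k(0)-T\big)n_E(0)\le\Lambda\,\E(E)+4\le\Lambda Dm+C .
\end{equation}
The constants satisfy the following bounds.
\[
\begin{array}{c|cc|cc}
&a_k(0)&T&\Theta&\Lambda D\\ \hline
s\le1/2&>0.1014&<0.1004&>0.0648&<0.0641\\
s>1/2&>0.2194&<0.2188&>0.0719&<0.0673
\end{array}
\]
Indeed, the last column follows from Lemma \ref{lemA}, together with $D\le0.114$ in the first case and $D\le0.131$ in the second. The columns of $T$ and $\Theta$ follow from
\begin{gather*}
e^{-0.27}=0.763379\ldots,\qquad e^{-0.635}=0.529935\ldots,\\
K_1(1/2)=1.656441\ldots,\qquad K_1(1)=0.601907\ldots,
\end{gather*}
see \cite[Table 9.8]{AS}. For the first column we integrate the series \cite[9.6.13]{AS} of $K_0$, and find
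\[
a_k(0)=\frac1k\int_0^kx^2K_0(x)\,dx=\sum_{j\ge0}\frac{k^{2j+2}}{4^j(j!)^2(2j+3)}\Big(\log\frac2k-\gamma_0+H_j+\frac1{2j+3}\Big).
\]
Here $\gamma_0=0.577215\ldots$ is Euler's constant, $H_0=0$ and $H_j=1+\dots+1/j$. All terms are positive for $k\le1$. For $k=1/2$ the first two exceed $0.09520$ and $0.00627$. For $k=1$ the first three exceed $0.14975$, $0.06579$ and $0.00392$.

In both cases $a_k(0)>T$ and $\Theta-\Lambda D>0.0007$. Hence \eqref{final} gives $m\le C$.
\end{proof}

\section{A fractional interpolation inequality}\label{sec7}

We collect some elementary properties of $\phi$. By \eqref{young} and Lemma \ref{lemdisc}, almost minimizers of bounded area have bounded $t$-perimeter. Comparing with dilates, we see that $\phi$ is locally Lipschitz on $(0,\infty)$. By \eqref{young}, the isoperimetric inequality and comparison with a disc,
\begin{equation}\label{small}
c\,m^{1-t/2}\le\phi(m)\le Cm^{1-t/2}\qquad\text{for small }m .
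\end{equation}
Intersecting with a disc does not increase $P_t$, see \cite[Lemma B.1]{FFMMM}, and $P_s$ is lower semicontinuous. So $\phi(m)$ can be approached by bounded sets, and \eqref{sum} shows that $\phi$ is subadditive. By \eqref{small}, it is countably subadditive.

\begin{proof}[Proof of Theorem \ref{thsplit}]
We work with $\E$, and use the compactness argument of \cite{GN} and \cite[Section 7]{DNRV}. Let $F_n$ be a minimizing sequence for $\phi(m)$, so that $P_t(F_n)\le C(m)$. We tile the plane with squares of area $2m$, and we order them so that the areas $v_{n,i}$ of their intersections with $F_n$ decrease in $i$. The relative isoperimetric inequality gives $\sum_iv_{n,i}^{1-t/2}\le C(m)$. Since $v_{n,I}\le m/I$, it follows that
\begin{equation}\label{tail}
\sum_{i>I}v_{n,i}\le C(m)\,I^{-t/2}.
\end{equation}
Along a subsequence, the distance between the $i$-th and the $i'$-th square either stays bounded or diverges, for all $i,i'$. This divides the indices into classes. We pick one square in each class, and call $x_n^j$ its centre. Along a further subsequence, $F_n-x_n^j\to E_j$ in $L^1_{\rm loc}$ for every $j$. By \eqref{tail} and lower semicontinuity,
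\[
\sum_j|E_j|=m,\qquad\sum_jP_t(E_j)\le\liminf_nP_t(F_n).
\]
We discard the sets $E_j$ of zero area. Let $\kappa_\eps(x)=\max\{|x|,\eps\}^{-2-s}$. For every set $F$,
\[
0\le P_s(F)-\Big(|F|\,\|\kappa_\eps\|_{L^1}-\int_F\int_F\kappa_\eps(x-y)\,dx\,dy\Big)\le C\eps^{t-s}P_t(F).
\]
As $\kappa_\eps$ is bounded and vanishes at infinity, and no area is lost, the double integral for $F_n$ converges to the sum of those for the $E_j$. Letting $\eps\to0$ we obtain $P_s(F_n)\to\sum_jP_s(E_j)$. Therefore
\[
\sum_j\E(E_j)\le\phi(m)\le\sum_j\phi(|E_j|).
\]
Thus equality holds, and each $E_j$ is a minimizer. By Lemma \ref{lemdens}, Proposition \ref{proconn} and Theorem \ref{thmain}, it is bounded and connected, and its area is bounded in terms of $s,t$.

For $j\ne1$, subadditivity and the equality above imply $\phi(|E_j|)=\phi(|E_1|+|E_j|)-\phi(|E_1|)$. The right-hand side is $O(|E_j|)$, so \eqref{small} bounds $|E_j|$ from below. Hence there are finitely many sets $E_j$. We return to $\F$ by \eqref{equiv}.
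\end{proof}

\begin{proof}[Proof of Theorem \ref{thGN}]
Let $e_*:=\inf_{m>0}\phi(m)/m$. By Theorem \ref{thsplit}, the infimum may be restricted to a bounded interval. It is then attained, by continuity and \eqref{small}. Applying Theorem \ref{thsplit} at a minimum point, we find a set $E_*$ with $\E(E_*)=e_*|E_*|>0$. Here positivity follows from \eqref{rep}, but only $|E_*|>0$ will be used.

For any set $F$ with $|F|>0$ and $P_t(F)<\infty$, formula \eqref{defE} gives
\begin{equation}\label{dil}
\min_{\lambda>0}\frac{\E(\lambda F)}{|\lambda F|}=\frac2{st}-c\left(\frac{P_s(F)}{|F|^{1-\frac st}P_t(F)^{\frac st}}\right)^{\frac t{t-s}},
\end{equation}
with $c=c(s,t)>0$. So the extremals of \eqref{GN} are exactly the dilates of the sets $E$ with $\E(E)=e_*|E|$. In particular, $E_*$ is an extremal. Every set with $\E(E)=e_*|E|$ is a minimizer, hence it is bounded and connected.

Finally, for large $m$ we take $\lfloor m/|E_*|\rfloor$ distant copies of $\lambda E_*$, with $\lambda=1+O(1/m)$ chosen so that the total area is $m$. The smooth function $\lambda\mapsto\E(\lambda E_*)/|\lambda E_*|$ has its minimum at $\lambda=1$. Hence
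\[
e_*m\le\phi(m)\le e_*m+C/m .
\]
Since $e_*<2/(st)$ by \eqref{dil}, the last assertion follows from \eqref{equiv}.
\end{proof}

\end{document}
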